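\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\R}{\mathbb R}

\title{Backfitting for additive quantile models\\ without pilot estimators or early stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known limit theory for ordinary and smooth backfitting in additive quantile
regression needs starting values that converge at almost the optimal rate, and a
number of cycles in a restricted logarithmic range. We remove both requirements.
For smooth backfitting, a uniform Bahadur representation holds simultaneously for
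all integrable starting values and all numbers of cycles beyond $C(M+\log n)$,
where $M$ is the $L_1$ norm of the start. It also holds for the minimizers of the
smoothed criterion. For ordinary backfitting, it holds at all times after
$C\log n$ cycles from every bounded start of total variation $o(n)$, if the kernel
has a knot, as piecewise polynomial kernels do. The bandwidth may be any power
$n^{-\gamma}$ with $0<\gamma<1$. We obtain asymptotic normality and find a bias
term that is missing from the earlier formulas.
\end{abstract}

\section{Introduction}

An additive model allows a function of several covariates to be estimated at a
one-dimensional rate. The usual way to fit it is to update one component at a
time. For the conditional mean, ordinary backfitting was analyzed by Buja, Hastie
and Tibshirani (1989) and Opsomer and Ruppert (1997). Mammen, Linton and Nielsen
(1999) introduced smooth backfitting and showed that it converges geometrically
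from any square integrable start. Yu, Park and Mammen (2008) treated smooth
quasi-likelihoods, and Kim and Choi (2026) used uniform expansions of smooth
backfitting estimators to construct confidence bands.

For conditional quantiles the updates are nonlinear and the loss is not
differentiable. A backfitting algorithm is described in Fan and Gijbels (1996).
Other approaches include the two-stage estimator of Horowitz and Lee (2005),
marginal integration [Kong, Linton and Xia (2010)] and online series estimation
[Zhan (2026)]. Boente, Mart\'inez and Salibi\'an-Barrera (2017) studied Fisher
consistency and algorithmic convergence for robust backfitting. The work closest
to ours is Lee, Mammen and Park (2010, 2012), referred to below as LMP; see Lee,
Mammen and Park (2014) for varying coefficient models. LMP obtained normal limits
for ordinary and smooth quantile backfitting with bandwidths of order $n^{-1/5}$.
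Their starting values must be nearly smooth and converge at almost the optimal
rate. Their algorithms must stop after $C\log n$ cycles with $C$ neither too small
nor too large, because their error bound is multiplied by a constant in every
cycle. They conjectured that the restrictions on the start and on the number of
cycles are only technical. We know of no later result that removes either one.

This paper proves the conjecture for smooth backfitting, with no further condition
on the model or the kernel. For ordinary backfitting we prove it under a condition
on the kernel that the standard compactly supported kernels satisfy, and for a
class of starting values that contains all fixed bounded functions and all
uniformly consistent estimators. At the bandwidth $n^{-1/5}$, the remainder in our
uniform expansion is of order $(\log n/n)^{1/2}$. We also show that the bias of
both estimators involves the slope of the error density at the quantile, so that
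it differs in general from the bias of the least squares procedures with which LMP
compare them.

The main difficulty is to control the complexity of the iterates over unlimited
time. For smooth backfitting, the empirical score is close to a mixture of scores
of additive step functions, whatever the input. For ordinary backfitting, a knot
of the kernel gives a derivative of the score a random walk component. This
prevents the score from having many zeros, and so each update is again close to a
step function with few steps. The projection argument that we use for the linear
problem is that of Mammen, Linton and Nielsen (1999), and the linearization around
a weighted mean regression is that of LMP. Our descent argument adapts the
sufficient decrease method for block coordinate minimization; see Beck and
Tetruashvili (2013) and Hong, Wang, Razaviyayn and Luo (2017).

Section~\ref{sec:main} defines the estimators and states the results.
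Section~\ref{sec:ex} gives two examples that mark their limits.
Section~\ref{sec:proofs} contains the proofs.

\section{Main results}\label{sec:main}

We observe independent copies $(X^i,Y^i)$, $1\le i\le n$, of $(X,Y)$, where
$X\in[0,1]^d$, $d\ge2$ is fixed, and
\begin{equation}\label{model}
Y=m_0+m_1(X_1)+\dots+m_d(X_d)+\varepsilon,\qquad P(\varepsilon\le0\mid X)=\alpha\in(0,1).
\end{equation}
The components are centered so that $\int m_jw_j=0$ for given bounded probability
densities $w_j$. For a tuple $g=(g_1,\dots,g_d)$ of Borel functions on $[0,1]$, put
\[
g_+(x)=\sum_kg_k(x_k),\quad g_{-j}(x)=\sum_{k\ne j}g_k(x_k),\quad
|g|_\infty=\max_k\sup|g_k|,\quad \|g\|=\max_k\inf_{c\in\R}\sup|g_k-c| .
\]

Let $K_j(x,u)$ be a kernel with bandwidth $h_j$. We treat the two algorithms
together by means of auxiliary vectors $U^i$. For ordinary backfitting (BF),
$U^i=X^i$. For smooth backfitting (SBF), the coordinates $U_k^i$ are independent
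given the data, with densities $K_k(\cdot,X_k^i)$. We write $E_U$ and $P_U$ for
integration over these vectors only. With $\tau_\alpha(u)=u\{\alpha-I(u<0)\}$, an
\emph{update} of the $j$th component of a tuple $\mu$ is any Borel function
$\mu_j'$ with
\begin{equation}\label{update}
\mu_j'(x)\in\mathop{\arg\min}_{y\in\R}\ \sum_{i=1}^nK_j(x,X_j^i)\,
E_U\,\tau_\alpha\{Y^i-y-\mu_{-j}(U^i)\},\qquad 0\le x\le1 .
\end{equation}
A \emph{cycle} updates the components $1,\dots,d$ in turn, and a \emph{run} is an
infinite sequence of cycles from a starting value $\hat m^{[0]}$. We denote by
$\hat m^{[l]}$ the tuple after $l$ cycles, centered so that
$\int\hat m_j^{[l]}w_j=0$. Including an intercept in \eqref{update}, or centering
after each update, changes the components only by constants and hence does not
affect $\hat m^{[l]}$. These are the algorithms of LMP, except that we do not
confine $y$ to a compact set. SBF is block coordinate minimization of
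\begin{equation}\label{crit}
\hat R(\mu)=n^{-1}\sum_{i=1}^nE_U\,\tau_\alpha\{Y^i-\mu_+(U^i)\}.
\end{equation}

Let $f_X$ and $f_j$ be the densities of $X$ and $X_j$. Put
$f^w(x)=f_{\varepsilon|X}(0|x)f_X(x)$, and let $f_j^w$ and $f_{jk}^w$ be its one-
and two-dimensional marginals. We make the following assumptions.
\begin{enumerate}
\item[(A1)] The density $f_X$ is bounded away from zero and infinity on $[0,1]^d$.
The functions $m_j$ are Lipschitz.
\item[(A2)] The error has a conditional density, and $f_{\varepsilon|X}(0|x)$ is
bounded away from zero and infinity. For all $x$ and all $e$ in a fixed
neighborhood of zero, $|f_{\varepsilon|X}(e|x)-f_{\varepsilon|X}(0|x)|\le C|e|$.
The functions $f^w_{jk}$ are Lipschitz.
\item[(A3)] The bandwidths $h_j$ are of a common order $h$, where $h\to0$ and
$nh\ge n^{c}$ for some $c>0$.
\item[(A4)] On $[0,1]^2$, the kernel $K_j(x,u)$ takes values in $[0,C/h]$, is
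Lipschitz with constant $C/h^2$, and vanishes if $|x-u|>C_Sh$. It satisfies
$\int K_j(x,u)\,dx=1$ and $\int K_j(x,u)\,du\ge c>0$. For $C_Sh\le x\le1-C_Sh$ it
equals $h_j^{-1}K\{(x-u)/h_j\}$, where $K$ is a compactly supported probability
density with mean zero.
\item[(A5)] (BF only.) For some $p\ge1$, the derivative $K^{(p-1)}$ is absolutely
continuous on $\R$, and the right-continuous version of $K^{(p)}$ has bounded
variation and at least one jump.
\end{enumerate}

Conditions (A1)--(A4) follow from those of LMP, whose bias formulas presuppose
twice differentiable $m_j$. There is no moment condition, and away from zero the
error density may vanish or be unbounded. Condition (A5) holds for every
continuous piecewise polynomial kernel with compact support, in particular for the
triangular, Epanechnikov, biweight and triweight kernels.

We compare the iterates with $\tilde m=m+b+\xi$, where $m=(m_1,\dots,m_d)$. The
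stochastic term is
\[
\xi_j(x)=\frac1{n\bar f_j(x)}\sum_{i=1}^nK_j(x,X_j^i)\{\alpha-I(\varepsilon^i\le0)\},
\qquad \bar f_j(x)=\int K_j(x,u)f_j^w(u)\,du .
\]
This is the term that would arise if the other components were known. The bias $b$
is nonrandom and depends on $n$ and on the algorithm. Together with constants
$\gamma_j$, it solves
\begin{equation}\label{bias}
E\Big[K_j(x,X_j)\big\{I\big(Y\le m_0+\gamma_j+(m_j+b_j)(x)+(m+b)_{-j}(U)\big)-\alpha\big\}\Big]=0,
\qquad\int b_jw_j=0,
\end{equation}
for all $x$ and $j$. Lemma~\ref{lem:pop} shows that for large $n$ there is exactly
one solution in a fixed neighborhood of zero. Put
\[
a=\{\log n/(nh)\}^{1/2},\qquad \rho=a(a+h)^{1/2}+h^3 .
\]
Thus $\rho$ is of order $(\log n/n)^{1/2}+\{\log n/(nh)\}^{3/4}+h^3$. We write
w.h.p.\ for ``with probability tending to one.'' Inner or outer probability is
meant where measurability is in doubt.

Our first result says that near the truth the algorithms are stable for all time.

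\begin{proposition}\label{prop:local}
Assume \textup{(A1)--(A4)}, and \textup{(A5)} for BF. There are $C,c>0$ with the
following property. For each $\epsilon>0$ there are $r_0>0$ and $A<\infty$ such
that, for large $n$ and with probability at least $1-\epsilon$, every run with
$\|\hat m^{[0]}-\tilde m\|\le r_0$ satisfies
\[
\|\hat m^{[l]}-\tilde m\|\le Ce^{-cl}\,\|\hat m^{[0]}-\tilde m\|+A\rho\qquad\text{for all }l\ge0 .
\]
For SBF, $r_0$ and $A$ can be chosen so that this holds w.h.p.
\end{proposition}

The starting value may depend on the data in any way and need not be smooth. To
start BF far from the truth we use one more condition.
\begin{enumerate}
\item[(A6)] (BF only.) For each $k$, $\sup|\hat m_k^{[0]}|=O_P(1)$, and there is a
random function $\lambda_k$ of total variation $o_P(n)$ with
$n^{-1}\sum_i|\hat m_k^{[0]}(X_k^i)-\lambda_k(X_k^i)|=o_P(1)$.
\end{enumerate}
This holds for zero, for any fixed bounded Borel function, for bounded spline fits
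of fixed degree with $o(n)$ knots, and for any uniformly consistent estimator. It
excludes starting values that follow the individual observations.

\begin{theorem}\label{thm:global}
Assume \textup{(A1)--(A4)}, and let
\[
\mathcal E_l=\max_j\sup_{0\le x\le1}|\hat m_j^{[l]}(x)-m_j(x)-b_j(x)-\xi_j(x)| .
\]
There is a constant $C$, not depending on the starting values, for which the
following statements hold.
\begin{enumerate}
\item[\textup{(a)}] W.h.p., every SBF run with
$M=\sum_k\int|\hat m_k^{[0]}|<\infty$ satisfies $\mathcal E_l\le C\rho$ for all
$l\ge C(M+\log n)$. Also w.h.p., $\hat R$ has a minimizer among integrable tuples,
and the centered components of every minimizer obey the same bound almost
everywhere.
\item[\textup{(b)}] Under \textup{(A5)} and \textup{(A6)}, a BF run satisfies
$\sup_{l\ge C\log n}\mathcal E_l=O_P(\rho)$.
\end{enumerate}
\end{theorem}

The theorem covers any data-dependent stopping time beyond the stated threshold,
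and the limit of a run whenever there is one. To describe the bias we need more
smoothness.
\begin{enumerate}
\item[(A7)] The $m_j$ are twice and the $f^w_{jk}$ once continuously
differentiable. For a continuous function $\dot f$, we have
$f_{\varepsilon|X}(e|x)f_X(x)=f^w(x)+e\dot f(x)+o(e)$ as $e\to0$, uniformly in $x$.
\end{enumerate}
Let $\kappa_2=\int v^2K(v)\,dv$ and
\[
\Pi_jg(x)=\sum_{k\ne j}\int g_k(u)\frac{f_{jk}^w(x,u)}{f_j^w(x)}\,du,\qquad
\beta_j^0(x)=\frac1{\bar f_j(x)}\int K_j(x,u)\{m_j(u)-m_j(x)\}f_j^w(u)\,du .
\]
For BF, put
\[
\Gamma_j=-\Pi_j\beta^0,\qquad
\Psi_j(x_j)=-\frac{\kappa_2h_j^2m_j'(x_j)^2}{2f_j^w(x_j)}\int\dot f(x)\,dx_{-j}.
\]
For SBF, put
\begin{align*}
\Gamma_j(x_j)&=\frac{\kappa_2}{f_j^w(x_j)}\sum_{k\ne j}h_k^2\int m_k'(x_k)f_k^w(x_k)
\frac{\partial}{\partial x_k}\frac{f_{jk}^w(x_j,x_k)}{f_k^w(x_k)}\,dx_k,\\
\Psi_j(x_j)&=-\frac{\kappa_2}{2f_j^w(x_j)}\int\sum_{k=1}^dh_k^2m_k'(x_k)^2\,\dot f(x)\,dx_{-j}.
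\end{align*}
By Lemma~\ref{lem:pop}, the equations
$\beta_j^1+\Pi_j\beta^1=\Gamma_j+\Psi_j+\text{constant}$, $1\le j\le d$, determine a
bounded tuple $\beta^1$ up to constants. Let $\beta=\beta^0+\beta^1$.

\begin{theorem}\label{thm:clt}
Under the conditions of Theorem~\ref{thm:global}, let $l_n$ be a possibly random
number of cycles beyond the threshold given there. If $nh^7\to0$ and $f_j$ is
continuous at $x\in(0,1)$, then
\[
\sqrt{nh_j}\,\{\hat m_j^{[l_n]}(x)-m_j(x)-b_j(x)\}\ \to\
N\Big(0,\ \frac{\alpha(1-\alpha)f_j(x)}{f_j^w(x)^2}\int K^2\Big)
\]
in distribution. Under \textup{(A7)}, $b_j=\beta_j-\int\beta_jw_j+o(h^2)$, uniformly
on compact subsets of $(0,1)$.
\end{theorem}

If $nh^5=O(1)$, the explicit bias may therefore replace $b_j$ in the limit law. The
variance is that of LMP. Their corrected bias formulas correspond to ours with
$\Psi_j$ left out. To see that this term matters, let $X$ be uniform and let
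$\varepsilon$ be independent of $X$ with density $f$. Then both algorithms have
\[
b_j(x)=\tfrac12\kappa_2h_j^2\{m_j''(x)-m_j'(x)^2f'(0)/f(0)\}+\text{constant}+o(h^2),
\]
in agreement with the univariate result of Jones and Hall (1990). The second term
is present, for instance, with normal errors and $\alpha\ne1/2$. It is lost in the
proof of Proposition~2.1 of LMP, where the mean of
$I\{\varepsilon\le m_1(x)-m_1(X_1)\}$ is expanded to first order only. The
quadratic term is of order $h^2=n^{-2/5}$ and is not negligible.

Some questions remain open. We do not know whether (A5) and (A6) can be dropped
for BF. In particular, part (b) of Theorem~\ref{thm:global} does not cover the
infinitely differentiable kernels that LMP allow. We also do not claim that a run
converges as $l\to\infty$ for fixed $n$, only that it stays within $O_P(\rho)$ of
$\tilde m$.

\section{Two examples}\label{sec:ex}

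Both examples apply to BF and to SBF, with $\alpha=1/2$ and $m_0=m_1=\dots=m_d=0$.
The first shows that the linear dependence on $M$ in Theorem~\ref{thm:global}(a)
cannot be improved. In mean regression the dependence is logarithmic.

\begin{example}
Let $d=2$ and let $\varepsilon$ be uniform on $[-1,1]$ and independent of $X$. Put
$H_-=[0,1/3]$ and $H_+=[2/3,1]$. Choose a smooth positive $f_X$, concentrated near
$H_-^2\cup H_+^2$, such that $P(X_k\in H_\pm\mid X_j=x)\ge2/3$ for $x\in H_\pm$ and
$k\ne j$. By Bernstein's inequality, w.h.p.\ and for all $x\in H_\pm$, more than
half of the weight in \eqref{update} falls on $U_k^i\in H_\pm$. Hence
$\mu_j'\le1-\inf_{H_+}\mu_k$ on $H_+$ and $\mu_j'\ge-1-\sup_{H_-}\mu_k$ on $H_-$, and
the same holds with $H_+$ and $H_-$ interchanged. So an update reduces the gap
between the values on $H_+$ and on $H_-$ by at most~2. Start from
$\hat m_1^{[0]}=0$ and $\hat m_2^{[0]}(x)=4M(x-1/2)$, whose gap is $4M/3$. Then
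w.h.p.\ $\|\hat m^{[l]}-m\|\ge M/6$ for all $M$ and all $l\le M/4$.
\end{example}

Coordinate minimization of a nonsmooth convex function can stop at a point that is
not a minimizer; see Tseng (2001). The second example shows that this can persist
as $n\to\infty$ if the error has a density only near the quantile.

\begin{example}
Let $X$ be uniform on $[0,1]^3$, $s(x)=\operatorname{sign}(x-1/2)$ and
$\Sigma=\sum_js(X_j)$. Given $X$, let $\varepsilon$ be uniform on $[-1/2,1/2]$ with
probability $1/10$, and otherwise equal to $\pm\Sigma$ with a fair random sign. All
of (A1) and (A2) holds, except that the law of $\varepsilon$ has atoms away from
zero. Given $X_j=x>1/2$, we have $P(\varepsilon<\Sigma)=33/80$ and
$P(\varepsilon\le\Sigma)=69/80$. Suppose that $\mu_k(x)=s(x)$ for $|x-1/2|>C_Sh$ and
$k\ne j$. The observations with $|X_k^i-1/2|\le2C_Sh$ carry a vanishing share of the
weight in \eqref{update}, uniformly in $x$. So w.h.p., for all such $\mu$ and all
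$x>1/2+C_Sh$, the unique minimizer is $y=1$. By symmetry it is $-1$ for
$x<1/2-C_Sh$. Thus w.h.p.\ a run started at $(s,s,s)$ has $\|\hat m^{[l]}-m\|\ge1$
for every~$l$.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Notation and the population equations}

We may take $m_0=0$, and we may add constants to the components of a run at any
time. The letters $C$ and $c$ denote positive constants that may change from line
to line, and $n$ is large. Since $h$ only fixes an order of magnitude, let $1/h$ be
a power of two. Divide $[0,1]$ into \emph{cells} of length $h$. The \emph{window}
$B^+$ of a cell $B$ is the union of the cells that meet its $C_Sh$-neighborhood. Put
\[
|\phi|_*=h\sum_B\sup_B|\phi| ,
\]
with the maximum over components in the case of a tuple. A point is
\emph{interior} if its distance from $\{0,1\}$ exceeds a sufficiently large constant
times $h$.

Let $P_n$ be the empirical measure, and define the score
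\[
\hat S_j(x,y;\mu)=P_n\big[K_j(x,X_j)\{E_UI(Y\le y+\mu_{-j}(U))-\alpha\}\big].
\]
Define $S_j$ in the same way with $P$ in place of $P_n$. Both are nondecreasing in
$y$ and in $\mu$. W.h.p.\ $c\le P_nK_j(x,X_j)\le C$ for all $x$, and then
\eqref{update} is equivalent to
\begin{equation}\label{foc}
\hat S_j(x,\mu_j'(x)-;\mu)\le0\le\hat S_j(x,\mu_j'(x);\mu).
\end{equation}

There is $t_0>0$ with the following property. If $y,y'$ are within $t\le t_0$ of
$m_j(x)$, and $\mu,\mu'$ are uniformly within $t$ of $m$, then
\begin{equation}\label{lin}
S_j(x,y;\mu)-S_j(x,y';\mu')=\bar f_j(x)\{y-y'+\Pi_j(\mu-\mu')(x)\}
+O\{(t+h)(|y-y'|+|\mu-\mu'|_\infty)\}.
\end{equation}
Indeed, the difference integrates $f_{\varepsilon|X}$ over an interval within
$C(t+h)$ of zero, where it equals $f_{\varepsilon|X}(0|X)+O(t+h)$. The kernels can
then be removed from the term in $\mu-\mu'$ at a cost $O(h)|\mu-\mu'|_\infty$,
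because $f^w_{jk}$ is Lipschitz and the boundary strips have length $O(h)$.

Let $\Pi g=(\Pi_1g,\dots,\Pi_dg)$, and let $T$ be one cycle of the linear updates
$g_j\leftarrow-\Pi_jg$. Both act on the Banach space of bounded tuples modulo
constants, with norm $\|\cdot\|$.

\begin{lemma}\label{lem:pop}
We have $\|T^l\|\le Ce^{-cl}$, and $I+\Pi$ has a bounded inverse. The system
\eqref{bias} has a unique solution in a fixed neighborhood of zero. It satisfies
$|b|_\infty+\max_j|\gamma_j|\le Ch$, and the $b_j$ are Lipschitz, uniformly in $n$.
\end{lemma}

\begin{proof}
In $L_2(f^w)$, the $j$th linear update replaces $g_+$ by $g_+-Q_jg_+$, where $Q_j$
projects on the functions of $x_j$. Since $f^w$ is bounded above and below, $g_+$
has a decomposition with $\sum_j\|g_j\|_2\le C\|g_+\|_2$. Hence
$\|g_+\|_2^2=\sum_j\langle Q_jg_+,g_j\rangle\le C\|g_+\|_2\max_j\|Q_jg_+\|_2$. If a
cycle lowers $\|g_+\|_2^2$ by $\eta^2$, each update moves $g_+$ by at most $\eta$.
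Then $\|Q_jg_+\|_2\le d\eta$ for all $j$, and so $\eta\ge c\|g_+\|_2$. This gives
geometric decay in $L_2$. One more cycle gives it in $\|\cdot\|$, since $\Pi_j$ maps
$L_1$ boundedly to $L_\infty$. If $\Pi^-$ is the strictly lower triangular part of
$\Pi$, then $I+\Pi=(I+\Pi^-)(I-T)$, which is invertible.

For small $|g|_\infty\le t$, let $\Phi_j(g)(x)$ be the solution $\theta$ of
$S_j(x,m_j(x)+\theta;m+g)=0$. It is unique and at most $(d-1)t+Ch$ in size, by (A2).
The map $\Phi$ is well defined modulo constants. By \eqref{lin}, $\Phi+\Pi$ has
Lipschitz constant $C(t+h)$ on the ball $\|g\|\le t$. Now \eqref{bias} says that
$b=(I+\Pi)^{-1}(\Phi+\Pi)(b)$ modulo constants. The contraction theorem gives
existence, uniqueness and $\|b\|\le C\|\Phi(0)\|\le Ch$. The bounds on $|b|_\infty$
and $\gamma_j$ follow.

Finally let $|x-x'|\le h$ and $y=\gamma_j+m_j(x)+b_j(x)$. On the support of the
kernels, the conditional mean of the expression in braces in \eqref{bias} is $O(h)$.
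Hence $|S_j(x',y;m+b)|\le Ch\,E|K_j(x',X_j)-K_j(x,X_j)|\le C|x-x'|$. By \eqref{lin},
$m_j+b_j$ is Lipschitz.
\end{proof}

\subsection{Empirical process bounds}

We first show that $\tilde m$ is an approximate fixed point.

\begin{lemma}\label{lem:ref}
There is $t_1>0$ such that, w.h.p., $|\xi|_\infty\le Ca$ and, for all $j,x,x'$ and
$|t|\le t_1$,
\begin{gather}
|\tilde m_j(x)-\tilde m_j(x')|\le C\{(a+h)|x-x'|/h+n^{-1}\},\label{lip}\\
|\hat S_j(x,\gamma_j+\tilde m_j(x)+t;\tilde m)-\bar f_j(x)t|\le C\rho+\bar f_j(x)|t|/2.\label{ref}
\end{gather}
\end{lemma}

\begin{proof}
We use Bernstein's inequality on grids of polynomial size. The bounds extend off the
grids by Lipschitz continuity in $x$ and monotonicity in $y$. This gives
$|\xi|_\infty\le Ca$ and \eqref{lip}. It also gives
$|\Pi\xi|_\infty+\max_j|\int\xi_jw_j|\le Cah^{1/2}$, as these are averages of bounded
centered variables.

Fix $j$ and a cell $B$. For $k\ne j$, let $\xi_k^\circ$ be $\xi_k$ with the terms
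$X_j^i\in B^+$ deleted. The deleted summands are centered, are bounded by $C/h$, and
have bounded variance. So $\sup|\xi_k-\xi_k^\circ|\le C(ah^{1/2}+a^2)\le C\rho$
w.h.p., for all $B$. Put $\mu^\circ=m+b+\xi^\circ$. Condition on the index set
$\{i:X_j^i\in B^+\}$, whose size is $1+O(a)$ times its mean, and on all observations
outside it. For $x\in B$ and $y=\gamma_j+m_j(x)+b_j(x)+z$ with $|z|\le2t_1$,
\[
\hat S_j(x,y;\mu^\circ)+\bar f_j(x)\xi_j(x)
=P_n\big[K_j(x,X_j)\{E_UI(Y\le y+\mu^\circ_{-j}(U))-I(\varepsilon\le0)\}\big].
\]
The summands are conditionally independent, and the two indicators differ with
probability $O(a+h+|z|)$. The conditional mean is $\{1+O(a)\}S_j(x,y;\mu^\circ)$. The
deviation from it is $O\{a(a+h+|z|)^{1/2}\}$, w.h.p.\ uniformly in $B,x,z$. By
\eqref{bias} and \eqref{lin},
\[
S_j(x,y;\mu^\circ)=\bar f_j(x)z+O\{\rho+(|z|+a+h)(|z|+a)\}.
\]
By monotonicity, $\mu^\circ$ may be replaced by $\tilde m$ at the cost of shifting $y$
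by $O(\rho)$. Taking $z=\xi_j(x)+t+O(\rho)$, we find that the left side of
\eqref{ref} is at most $C\{\rho+a|t|^{1/2}+|t|(|t|+a+h)\}$. For small $t_1$ this
gives \eqref{ref}.
\end{proof}

Write $e=\mu-\tilde m$ for the current error, and $e_j'=\mu_j'-\gamma_j-\tilde m_j$.
When we follow $e$ through a run, we subtract $\gamma_j$ after each update of the
$j$th component, so that $e_j'$ is its new error. By \eqref{foc}, \eqref{ref} and
monotonicity, w.h.p.\ every update of every tuple satisfies
\begin{equation}\label{growth}
\sup|e_j'|\le(d-1)\max_{k\ne j}\sup|e_k|+C\rho .
\end{equation}

For a power of two $N\le n$, divide $[0,1]$ into \emph{bins} of length $1/N$. A
\emph{step function} is constant on the bins. The binwise infimum and supremum of
$g$ are its \emph{envelopes} $\underline g$ and $\overline g$, and
$\osc_Ng=\int(\overline g-\underline g)$. This quantity is nonincreasing in $N$.

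Let $\mathcal A_N$ be the class of sets
$\{\lambda_+(X)<Y\le\lambda'_+(X),\ X_j\in H\}$. Here $\lambda,\lambda'$ are tuples of
step functions, $H$ is a union of bins, and either inequality may be omitted. Put
$\nu_N=(N/n)\log(en/N)$. Each such set is an intersection of three half-spaces in
dimension $O(N)$, so the shatter coefficient for $2n$ points satisfies
$\log\mathbb S(2n)\le Cn\nu_N$. The relative deviation inequality of Vapnik and
Chervonenkis [Boucheron, Bousquet and Lugosi (2005), Theorem~5.1] implies the
following. With probability at least $1-2\eta$, all sets of a class satisfy
$|P_nA-PA|\le C\{(\nu PA)^{1/2}+\nu\}$, where
$n\nu=\log\mathbb S(2n)+\log(4/\eta)$. Taking $\eta=\exp(-n\nu_N)$ and summing over
$N$, we get w.h.p.
\begin{equation}\label{vc}
|P_nA-PA|\le C\{(\nu_NPA)^{1/2}+\nu_N\}\qquad\text{for all $N$ and all }A\in\mathcal A_N .
\end{equation}

\begin{lemma}\label{lem:vc}
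Let $D_j=\hat S_j-S_j$. On the event \eqref{vc}, the following holds for
$1/h\le N\le n$, all functions $y,y'$ and all tuples $\mu,\mu'$, which for BF are
required to consist of step functions. First,
\begin{equation}\label{glob}
|D_j(\cdot,y(\cdot);\mu)|_*\le C\{\nu_N^{1/2}+(Nh)^{-1}\}.
\end{equation}
Second, suppose that $y,y'$ are uniformly within $t_0$ of $m_j$, that $\mu,\mu'$ are
uniformly within $t_0$ of $m$, and that $\sup|y-y'|\le r$ and
$|\mu-\mu'|_\infty\le r$. Then
\begin{equation}\label{loc}
|D_j(\cdot,y(\cdot);\mu)-D_j(\cdot,y'(\cdot);\mu')|_*\le C\{(r\nu_N)^{1/2}+\nu_N+r/(Nh)\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a point $x_B$ and a sign for each cell. Split the cells into a bounded number
of classes, in each of which the windows are disjoint. For \eqref{loc} it suffices
to bound $(P_n-P)F$ for one class, where
\[
F=\sum_B\pm hK_j(x_B,X_j)\,E_U\{I(Y\le y(x_B)+\mu_{-j}(U))-I(Y\le y'(x_B)+\mu'_{-j}(U))\}.
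\]
Replace each $X_k$ that occurs in a kernel by the left endpoint of its bin. For SBF
we may now generate $U$ as follows. For every $k\ne j$ and every left endpoint $u$,
draw independently one point from $K_k(\cdot,u)$, and let $U_k$ be the point attached
to the bin of $X_k$. Given these draws, $\mu_k(U_k)$ and $\mu_k'(U_k)$ are step
functions of $X_k$. For BF this holds by assumption. The levels $y(x_B)$, $y'(x_B)$
and the bounded weights $\pm hK_j$ are step functions of $X_j$.

Integrate over the draws and over the level sets of the weights. This writes the
modified $F$ as a mixture, of bounded total mass, of signed indicators of sets in
$\mathcal A_N$. By (A2), each of these sets has probability at most $Cr$. So
\eqref{vc} bounds the contribution of the modified $F$ by
$C\{(r\nu_N)^{1/2}+\nu_N\}$.

The replacement error is at most $C/(Nh)$ times a function of the same form, with
uniform densities on windows in place of the kernels and with the absolute
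difference of the indicators. By the same representation, the means of that function
under $P$ and $P_n$ are at most $C(r+\nu_N)$. This proves \eqref{loc}. The proof of
\eqref{glob} is the same, with the bound $PA\le1$.
\end{proof}

The next lemma removes exceptional cells in a bounded number of cycles.

\begin{lemma}\label{lem:clean}
There are constants $l_0$ and $C_0$ such that the following holds w.h.p. Let $r\le1$
and $\rho\le t\le r/C_0$, and suppose that $\min(|e|_\infty,1)\le r$ throughout $l_0$
consecutive cycles. If at their beginning each $|e_k|$ is at most $t$ outside cells of
total length at most $t/r$, then $|e|_\infty\le C_0t$ at their end.
\end{lemma}

\begin{proof}
Let $j\ne k$, and let $H,H'$ be unions of $q$ and $q'$ cells, with windows
$H^+,H'^+$. By Chernoff's bound and a union bound, w.h.p.\ for all such sets,
\[
\#\{i:X_j^i\in H^+,\ X_k^i\in H'^+\}\le C\{nh^2qq'+(q+q')\log n\}.
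\]
We claim that, w.h.p., also for all $s\ge\rho$ and all points $x_B\in B$,
\begin{multline}\label{count}
\sum_{B\subset H}\sum_iI(X_j^i\in B^+,X_k^i\in H'^+)\,
P_U\{|Y^i-\gamma_j-\tilde m_j(x_B)-\tilde m_{-j}(U^i)|\le s\}\\
\le C\{\min(s,1)\,nh^2qq'+(q+q')\log n\}.
\end{multline}
For $s$ above a small constant, this is the previous bound. For smaller $s$,
condition on the design and on all the indicators $I(\varepsilon^i\le0)$. This fixes
$\tilde m$, while the $\varepsilon^i$ remain independent with bounded densities near
zero. The $i$th summand is then bounded and has mean at most
$Cs\,I(X_j^i\in H^+,X_k^i\in H'^+)$. Round $s$ up to a power of two and the levels
$\gamma_j+\tilde m_j(x_B)$ to multiples of $1/n$. There remain $n^{C(q+q')}$ choices,
and Chernoff's bound gives \eqref{count}.

Consider one update, before which each component has at most $q'$ exceptional cells,
with $q'h\le t/r$. Let $y=\gamma_j+\tilde m_j(x)+\Lambda t$, where $\Lambda$ is a large
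constant, and suppose that $\Lambda t\le\min(r,t_1)$. By \eqref{ref},
\[
\hat S_j(x,y+(d-1)t;\mu)\ge\hat S_j(x,y;\tilde m)-D(x)\ge c\Lambda t-D(x).
\]
Here $D(x)$ is the kernel weight of those $(i,U^i)$ for which some $U_k^i$, $k\ne j$,
is in an exceptional cell and
$|Y^i-\gamma_j-\tilde m_j(x)-\tilde m_{-j}(U^i)|\le d\max(r,|e|_\infty)$. Suppose that
$q$ cells contain a point with $D(x)\ge c\Lambda t$. Dividing \eqref{count} by $nh$
gives
\[
c\Lambda tq\le Ctq+Ca^2(q+q').
\]
Since $a^2\le a^{1/2}\rho\le a^{1/2}t$, a large $\Lambda$ forces $q\le a^{1/2}q'/2$.
The argument for the lower bound is symmetric. Hence $|e_j'|\le(\Lambda+d)t$ outside
at most $a^{1/2}q'$ cells.

Thus a cycle multiplies the threshold by a constant, and the bound on the number of
exceptional cells by $a^{1/2}\le n^{-c}$. After a bounded number $l_0$ of cycles, none
is left. A large $C_0$ keeps $\Lambda t\le\min(r,t_1)$ valid throughout.
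\end{proof}

\subsection{Zeros of the ordinary backfitting score}

This subsection concerns BF only. Fix $j$, and let $G=K^{(p)}$ as in (A5). For marks
$s_i\in\{-\alpha,1-\alpha\}$, put
\[
W_s(x)=\sum_iG\{(x-X_j^i)/h_j\}s_i=\int\sum_iI(X_j^i\le x-h_jv)\,s_i\,dG(v).
\]
If $s_i=I\{Y^i\le y+\mu_{-j}(X^i)\}-\alpha$, then at interior points $W_s$ is a positive
multiple of the $p$th derivative of $\hat S_j(\cdot,y;\mu)$.

Let $L$ be a power of two. Group the bins into \emph{blocks} $J$ of length
$\delta=L^2/N$, each made of $L$ \emph{sub-blocks} $Q$ of $L$ bins. Put
$\sigma=(n\delta)^{1/2}$ and $\Delta=\sigma L^{-1/4}$. Note that $\Delta\ge1$, because
$N\le n$. For a bounded function $W$, define
\[
\zeta_J(W)=\sup_{z\in\R}\frac1L\sum_{Q\subset J}
\Big(1-\Delta^{-1}\operatorname{dist}\big(z,[\inf_QW,\sup_QW]\big)\Big)_+ .
\]
With $\osc_JW=\sup_JW-\inf_JW$, we have
$|\zeta_J(W)-\zeta_J(W')|\le\Delta^{-1}\osc_J(W-W')$. Therefore
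\begin{equation}\label{pert}
|\zeta_J(W_s)-\zeta_J(W_{s'})|\le\Delta^{-1}\sum_{i:s_i\ne s_i'}V_J(X_j^i),
\qquad V_J(u)=\int I(u+h_jv\in J)\,|dG|(v).
\end{equation}
Here $\int V_J\le C\delta$ and $\sum_JV_J\le C$.

If $W_s$ has a constant strict sign on an interior sub-block, Rolle's theorem allows
the score at most $p$ zeros there. So, for the marks above and an interior block $J$,
\begin{equation}\label{rolle}
\text{the proportion of bins in $J$ containing a zero of }\hat S_j(\cdot,y;\mu)
\text{ is at most }\zeta_J(W_s)+p/L .
\end{equation}
By \eqref{foc} and continuity in $x$, if $y$ lies strictly between two values of
$\mu_j'$ on a bin, then $\hat S_j(\cdot,y;\mu)$ has a zero in that bin. Hence
\begin{equation}\label{coarea}
\sup_{\rm bin}\mu_j'-\inf_{\rm bin}\mu_j'\le\int
I\{\hat S_j(\cdot,y;\mu)\text{ has a zero in the bin}\}\,dy ,
\end{equation}
where the integral may be restricted to any interval containing the range of $\mu_j'$
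on the bin.

\begin{lemma}\label{lem:zeros}
Let $s_i=s(X^i,Y^i)$ for a nonrandom function $s$ with values in
$\{-\alpha,1-\alpha\}$, and let $q(u)=f_j(u)E(s_i\mid X_j^i=u)$. If $\delta/h$ is
sufficiently small, then for every interior block $J$,
\[
E\zeta_J(W_s)\le CL^{-1/8}+\frac{\sigma L^{1/4}}{\delta^2}\int\!\!\int_J\!\int_J
|q(x-h_jv)-q(x'-h_jv)|\,dx\,dx'\,|dG|(v).
\]
\end{lemma}

\begin{proof}
The derivative of $EW_s$ is $n\int q(x-h_jv)\,dG(v)$. Let $\ell$ be a linear function
whose slope $\ell'$ is the average of this derivative over $J$. The last term in the
lemma bounds $\Delta^{-1}\osc_J(EW_s-\ell)$. So it suffices to show that
$E\zeta_J(Z+\ell)\le CL^{-1/8}$, where $Z=W_s-EW_s$.

We need two facts about $Z$. First, symmetrization and Doob's inequality, applied to
the partial sums in the integral representation of $W_s$, give
$E\osc_QZ\le C(n|Q|)^{1/2}$ for every interval $Q\subset J$ of length $|Q|$. Second,
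for $x<x'$ in $J$, the increment $Z(x')-Z(x)$ is a centered sum of $n$ independent
copies of the bounded variable $\chi=[G\{(x'-X_j)/h_j\}-G\{(x-X_j)/h_j\}]s$. Bounded
variation gives $E|\chi|\le C(x'-x)$. The jump of $G$ gives $|\chi|\ge c$ when $X_j$
lies in a certain interval of length $x'-x$. Thus $\operatorname{Var}\chi\ge c(x'-x)$.
By the Berry--Esseen theorem and $\Delta\ge1$,
\begin{equation}\label{anti}
\sup_zP\{|Z(x')-Z(x)-z|\le6\Delta\}\le C\Delta\{n(x'-x)\}^{-1/2}.
\end{equation}

Call a sub-block \emph{close} to $z$ if its term in $\zeta_J(Z+\ell)$ is nonzero.
Suppose first that $|\ell'|\delta\ge\sigma L^{1/2}$. Then the sub-blocks close to $z$
all meet one interval of length $2(\Delta+\osc_JZ)/|\ell'|$. Their proportion is at
most $2/L+2(\Delta+\osc_JZ)/(\sigma L^{1/2})$, whatever $z$ is. This bound has mean at
most $CL^{-1/2}$.

Otherwise $\ell$ varies by at most $\Delta$ on each sub-block. The expected proportion
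of sub-blocks with $\osc_QZ>\Delta$ is at most $CL^{-1/4}$. Among the others, any two
that are close to the same $z$ have values of $Z+\ell$ at their left endpoints that
differ by at most $6\Delta$. By \eqref{anti}, the expected proportion of pairs with
this property is at most
\[
L^{-1}+CL^{-1}\sum_{k=1}^LL^{-1/4}(k/L)^{-1/2}\le CL^{-1/4}.
\]
Taking the square root completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

We first show that, at every scale above $\rho$, an update is close to the linear
update.

\begin{lemma}\label{lem:step}
For $\eta,\epsilon>0$ there are $r_1>0$ and $A_1$ such that the following holds for
large $n$, with probability at least $1-\epsilon$, and w.h.p.\ for SBF. If
$A_1\rho\le r\le r_1$ and $|e|_\infty\le r$ throughout two consecutive cycles, then
every update in the second cycle satisfies $|e_j'+\Pi_je|_*\le\eta r$.
\end{lemma}

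\begin{proof}
It suffices to treat powers of two $r$. Put $\theta=r^{1/20}+(\rho/r)^{1/2}$, which is
uniformly small if $r_1$ and $1/A_1$ are small. Choose
$N\asymp nr\theta/\log(1/r)$. Since $r\theta^2\ge\rho\ge a^{3/2}$ and
$\rho^2\ge a^2(a+h)$,
\begin{equation}\label{scales}
\nu_N\le Cr\theta,\qquad (a+h)/(Nh)\le Cr\theta^3,\qquad 1/(Nh)\le C\theta a^{1/2}.
\end{equation}

Consider SBF. Apply \eqref{loc} and \eqref{lin} with $\mu'=\tilde m$ and
$y'=\gamma_j+\tilde m_j$, and \eqref{ref} with $t=0$. For $y=\mu_j'$ and for
$y=\mu_j'-\rho$, we obtain
\begin{equation}\label{steplin}
\big|\hat S_j(\cdot,y(\cdot);\mu)-\bar f_j(e_j'+\Pi_je)\big|_*\le Cr(\theta^{1/2}+r+a+h).
\end{equation}
By \eqref{foc}, the score is nonnegative for the first choice and nonpositive for the
second. This proves the lemma for SBF.

For BF, bracket $\mu$ and $\tilde m$ between their envelopes and use monotonicity. This
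gives \eqref{steplin} with the additional term
$C\sum_{k\ne j}(\osc_N\mu_k+\osc_N\tilde m_k)$. By \eqref{lip} and \eqref{scales},
$\osc_N\tilde m_k\le Cr\theta$. In the second cycle each $\mu_k$ is itself an update.
So it remains to show that $\osc_N\mu_j'$ is a small multiple of $r$, uniformly over
all inputs with $|e|_\infty\le r$.

Take $L\asymp\theta^{-1/2}$. Then $\delta\le Cr$ and $\delta/h\le Ca^{1/2}$, and
$\tilde m_j$ varies by at most $Cr$ on a block. By \eqref{growth}, the range of
$\mu_j'$ on a block lies in an interval of length $Cr$. Let $J$ be an interior block
with left endpoint $x_J$, and let $y_J=\gamma_j+m_j(x_J)+b_j(x_J)$. Use the reference
marks $s_i=I\{Y^i\le y_J+(m+b)_{-j}(X^i)\}-\alpha$. For every admissible input and
every level $y$ in that interval, the actual marks differ from these only on the event
\[
F_J=\{|Y-y_J-(m+b)_{-j}(X)|\le C(r+a)\}.
\]
By \eqref{pert} and \eqref{rolle}, the proportion of bins in $J$ that contain a zero of
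the score is therefore at most
\[
Z_J=p/L+\zeta_J(W_s)+\Delta^{-1}nP_n\{I_{F_J}V_J(X_j)\}.
\]
This variable depends neither on the input nor on the level.

Within distance $Ch$ of $J$ we have
$q(u)=f_j^w(u)\{y_J-m_j(u)+\Pi_jb(u)\}+O(h^2)$, and the leading term is Lipschitz.
For $X_j$ in this region, $P(F_J\mid X)\le C(r+a)$. Lemma~\ref{lem:zeros} now gives
\[
EZ_J\le CL^{-1/8}+C\sigma L^{1/4}(\delta+h^2+r+a).
\]
The last factor is at most $Cr^{2/3}$, since $a$ and $h^2$ are at most $\rho^{2/3}$.
Also $\sigma L^{1/4}\le C\theta^{-9/8}r^{-1/2}\log^{1/2}(1/r)$ and
$\theta\ge r^{1/20}$. Hence $EZ_J\le C\theta^{1/16}$.

By \eqref{coarea}, $\osc_N\mu_j'\le Cr(h+\delta\sum_JZ_J)$, where the term $h$ accounts
for the blocks that are not interior. Summed over all powers of two
$r\in[A_1\rho,r_1]$, the means of $\delta\sum_JZ_J$ are at most
$C(r_1^{1/320}+A_1^{-1/32})$. Markov's inequality completes the proof.
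\end{proof}

We now prove the proposition. Choose $l_1$ with $d^d\|T^{l_1}\|\le1/(4C_0)$. Put
$l_2=1+l_1+l_0$ and $\Lambda=2d^{dl_2}$. Suppose that $\|e\|\le s$ at the beginning of a
cycle, where $A'\rho\le s\le r_0$ with $A'$ large and $r_0$ small. Shift the components
so that $|e|_\infty\le s$, and put $r=\Lambda s$. By \eqref{growth}, each update
multiplies the bound on $|e|_\infty$ by at most $d$.

Let $e^{(1)}$ be the error after one cycle, and $e^{(2)}$ the error after $l_1$ more.
Since $\sup|\Pi_jg|\le C|g|_*$, Lemma~\ref{lem:step} gives
$|e^{(2)}-T^{l_1}e^{(1)}|_*\le C_1\eta r$, with $C_1$ depending on $l_1$. The tuple
$T^{l_1}e^{(1)}$ is within $s/(4C_0)$ of a tuple of constants of size at most
$d^{d(1+l_1)}s$. Subtract these constants from the components. Then $|e|_\infty\le r$
throughout the next $l_0$ cycles. At their beginning, each $|e_k|$ is at most
$t=s/(2C_0)$ outside cells of total length $4C_0C_1\eta\Lambda$. For small $\eta$ this
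length is at most $t/r=1/(2C_0\Lambda)$. Lemma~\ref{lem:clean} shows that
$\|e\|\le s/2$ after the $l_2$ cycles.

By induction, $\|e\|\le\max(2^{-k}\|\hat m^{[0]}-\tilde m\|,A'\rho)$ after $kl_2$
cycles. In between, the bound is larger by at most the factor $\Lambda$. Since $l_2$ and
$\Lambda$ do not depend on $\epsilon$, the proposition follows. \qed

\subsection{Proof of Theorem \ref{thm:global}}

We must show that a run enters the ball $\|e\|\le r_0$. Let $f_{X,Y}$ be the joint
density on $\R^{d+1}$, and let
\[
\omega(t)=\sup_{|z|\le t}\int|f_{X,Y}(\cdot+z)-f_{X,Y}| .
\]
Then $\omega(t)\to0$ as $t\to0$, and $P\{\lambda(X)<Y\le\lambda(X)+t\}\le\omega(t)$ for
every Borel function $\lambda$. Call a sequence of random functions \emph{simple} if
their suprema in absolute value are $O_P(1)$ and $\osc_N=o_P(1)$ for some nonrandom
$N=o(n)$.

\begin{lemma}\label{lem:simple}
Under \textup{(A5)} and \textup{(A6)}, the BF updates in any fixed number of cycles are
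simple.
\end{lemma}

\begin{proof}
A simple function satisfies (A6), with its lower envelope as $\lambda_k$, by
\eqref{vc}. So it suffices to treat one update of an input $\mu$ that satisfies (A6).
By \eqref{growth}, we may work on an event where $\mu$ and $\mu_j'$ are bounded by a
constant $M'$.

Truncate the $\lambda_k$ at $\pm M'$. Since $\osc_N\lambda_k$ is at most the total
variation divided by $N$, \eqref{vc} lets us replace them by step functions with
$N=o(n)$ bins. Round their values to multiples of $t_n$, where $t_n\to0$ so slowly that
$N\log(1/t_n)=o(n)$. We still have $P_n|\mu_k-\lambda_k|=o_P(1)$. Round the levels
$y\in[-M',M']$ in the same way, to $y^*$. There are $e^{o(n)}$ possible pairs
$(\lambda,y^*)$, and each defines marks $s_i=I\{Y^i\le y^*+\lambda_{-j}(X^i)\}-\alpha$.

Fix $L$, and form the blocks from $N'\asymp n/L$ bins, so that $\delta\asymp L^3/n$. Let
$\bar\zeta(s)=\delta\sum_J\zeta_J(W_s)$, summed over the interior blocks. For a fixed
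pair, the mark function does not involve $X_j$, so
$\int|q(u+t)-q(u)|\,du\le\omega(|t|)$. Lemma~\ref{lem:zeros} gives
\[
E\bar\zeta(s)\le CL^{-1/8}+C\sigma L^{1/4}\omega(\delta)=CL^{-1/8}+o(1).
\]
Changing one observation changes $\bar\zeta(s)$ by at most $C\delta/\Delta=O(1/n)$. By
the bounded differences inequality, $\bar\zeta(s)$ exceeds its mean by $L^{-1/8}$ with
probability at most $e^{-c_Ln}$. So w.h.p.\ $\bar\zeta(s)\le CL^{-1/8}$ for all pairs.

For any $t>0$, the marks of $(\mu,y)$ and of $(\lambda,y^*)$ differ only if
$|\mu_{-j}-\lambda_{-j}|(X^i)>t$ or $|Y^i-y^*-\lambda_{-j}(X^i)|\le2t$. By \eqref{vc},
the proportion of such $i$ is at most $\omega(4t)+o_P(1)$, uniformly in $y$. As $t$ is
arbitrary, the marks differ at $o_P(n)$ indices. Now \eqref{pert}--\eqref{coarea} give
$\osc_{N'}\mu_j'\le CM'L^{-1/8}+o_P(1)$. Letting $L\to\infty$ slowly proves the lemma.
\end{proof}

Define the unsmoothed score
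\[
S_j^0(x,y;\mu)=f_j(x)\,E[I\{Y\le y+\mu_{-j}(X)\}-\alpha\mid X_j=x].
\]
Away from the boundary strips, the kernels in $S_j$ convolve $f_{X,Y}$ with a
probability measure supported within $Ch$ of the origin. Hence
$\int\sup_{y,\mu}|S_j-S_j^0|\,dx\le\omega(Ch)+Ch$. Use \eqref{glob} with
$1/h\ll N\ll n$. We find $\epsilon_n\to0$ such that, w.h.p.,
\begin{equation}\label{approx}
\int|\hat S_j-S_j^0|(x,y(x);\mu)\,dx\le\epsilon_n\qquad\text{for all Borel functions }y .
\end{equation}
For SBF this holds for all $\mu$ simultaneously. For BF it holds for the tuples that
occur in any fixed number of cycles after the first. To see this, bracket $\mu$ between
its envelopes. Their scores $S_j^0$ differ in $L_1$ by at most
$\omega(t)+Ct^{-1}\sum_k\osc_N\mu_k$ for every $t>0$, and Lemma~\ref{lem:simple}
applies. From \eqref{foc}, \eqref{approx} and continuity of $S_j^0$ in $y$,
\begin{equation}\label{approxfoc}
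\int|S_j^0(x,\mu_j'(x);\mu)|\,dx\le2\epsilon_n .
\end{equation}

The next lemma shows that an approximate solution of these equations is near the truth
in measure. It needs no bound on $\mu$.

\begin{lemma}\label{lem:error}
Suppose that $\int|S_j^0(x,\mu_j(x);\mu)|\,dx\le\eta$ for all $j$, where $\eta$ is
sufficiently small. After constants are moved between the components, $g=\mu-m$
satisfies $\int\min(g_j^2,1)\le C\eta$ for all $j$.
\end{lemma}

\begin{proof}
Let $\psi=P\{\varepsilon\le g_+(X)\mid X\}-\alpha$. By (A2), $\psi$ has the sign of
$g_+$ and $|\psi|\ge c\min(|g_+|,1)$. The hypothesis says that
$E|E(\psi\mid X_j)|\le\eta$. Move constants so that $g_2,\dots,g_d$ have median zero
under Lebesgue measure. For a small constant $\eta_0$, let $t$ be the least number
$\ge1$ with $\Leb\{|g_k|>t\}\le\eta_0$ for all $k$.

If $g_j(x)>dt$, then $g_+(X)\ge1$ with conditional probability at least $1-C\eta_0$
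given $X_j=x$. So $E(\psi\mid X_j=x)\ge c$. With the symmetric statement, this gives
$\Leb\{|g_j|>dt\}\le C\eta$.

Let $v_j$ be $g_j/t$ truncated at $\pm d$. Outside an event of probability $C\eta$ we
have $v_+=g_+/t$, and hence $\psi v_+\ge cv_+^2$. Therefore
$cEv_+^2\le E\psi v_++C\eta\le C\eta$. Under Lebesgue measure, the variance of each
$v_j$ is then at most $C\eta$. The zero medians give $\int v_j^2\le C\eta$ for $j\ge2$,
and so also for $j=1$. If $t>1$, then $\Leb\{|v_k|\ge1\}\ge\eta_0$ for some $k$, which is
impossible for small $\eta$. Thus $t=1$, and the lemma follows.
\end{proof}

For an update that turns $\mu$ into $\mu'$, let $\pi$ be the probability that a new
observation $Y$ lies between $\mu_+(X)$ and $\mu'_+(X)$. Fix a small $\eta>0$, and call
a cycle \emph{quiet} if $\pi\le\eta$ for each of its updates.

\medskip\noindent\emph{A quiet cycle leads into the ball.}
An update changes $\int|S_k^0(x,\mu_k(x);\mu)|\,dx$ by at most $\pi$, for each $k$. By
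\eqref{approxfoc}, these integrals are at most $(d+1)\eta$ at the end of a quiet cycle.
Lemma~\ref{lem:error} gives $\Leb\{|\mu_k-m_k|>t\}\le t$ for all $k$, with
$t=C\eta^{1/3}$.

The conditional density of $U_k$ given $X_j$ is bounded. So, by (A2), for a constant
$\Lambda$ and all $x$,
\[
S_j(x,m_j(x)-\Lambda t;\mu)\le-t,\qquad S_j(x,m_j(x)+\Lambda t;\mu)\ge t .
\]
For BF the same holds w.h.p.\ for the envelopes of $\mu$. By \eqref{glob} and
\eqref{foc}, the next update satisfies $|\mu_j'-m_j|\le\Lambda t$ outside cells whose
total length tends to zero. Repeat this argument through one cycle, and then apply
Lemma~\ref{lem:clean} with $r=1$. We find that $\|e\|\le C\eta^{1/3}$ when $l_0+1$ cycles
have followed the quiet one. Fix $\eta$ so that this bound is at most $r_0$.

\medskip\noindent\emph{A quiet cycle occurs soon.}
Fix $t>0$ with $\omega(t)\le\eta/8$. In this step we do not center the updates. We use
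the identity
\begin{equation}\label{mid}
\tau_\alpha(u)+\tau_\alpha(u')-2\tau_\alpha\{(u+u')/2\}=\min(|u|,|u'|)\,I(uu'<0).
\end{equation}
For SBF we have $\hat R(\mu')\le\hat R\{(\mu+\mu')/2\}$. By \eqref{mid},
$\hat R(\mu)-\hat R(\mu')$ is at least $t$ times the mass, under $P_nE_U$, of the event
that $Y$ lies between $\mu_+(U)$ and $\mu_+'(U)$ and at distance at least $t$ from both.
This mass is bounded below by an integrated difference of two values of $\hat S_j$, to
which \eqref{approx} applies. Hence
\[
\hat R(\mu)-\hat R(\mu')\ge t\{\pi-2\omega(t)-2\epsilon_n\}.
\]
So $\hat R$ never increases, and a cycle that is not quiet lowers it by at least
$t\eta/2$.

Since $\hat R\ge0$, every run has a quiet cycle and then enters the ball. By
\eqref{growth}, the next update gives $\sup|\mu_+-m_+|\le1$, if $r_0$ is small. At that
time, and hence at all earlier times, $\hat R(\mu)\ge\hat R(m)-1$. On the other hand,
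$\hat R(\hat m^{[0]})\le\hat R(m)+C(1+M)$. So the first quiet cycle is among the first
$C(1+M)$. All of this holds on one event, for all runs.

For BF, use $R(\mu)=E[\tau_\alpha\{Y-\mu_+(X)\}-\tau_\alpha(\varepsilon)]\ge0$ instead. By
convexity and \eqref{approxfoc},
$R\{(\mu+\mu')/2\}\ge R(\mu')-\epsilon_n|\mu-\mu'|_\infty$. Thus \eqref{mid} gives
\[
R(\mu)-R(\mu')\ge\max[0,\ t\{\pi-2\omega(t)\}]-o_P(1)
\]
during any fixed number of cycles after the first. After the first cycle,
$R(\mu)=O_P(1)$. So, with probability at least $1-\epsilon$, a quiet cycle occurs within a
number of cycles that does not depend on $n$.

\medskip\noindent\emph{Conclusion.}
Once the run is in the ball, Proposition~\ref{prop:local} applies. Since
$\rho\ge n^{-1/2}$, the geometric term there is below $\rho$ after $C\log n$ further
cycles. Centering gives $\mathcal E_l\le2\|\hat m^{[l]}-\tilde m\|+C\rho$, because
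$|\int\xi_jw_j|\le C\rho$. This proves both statements about runs.

Finally, take a minimizing sequence for $\hat R$ and run SBF from each of its members.
This produces a minimizing sequence that is uniformly bounded, after constants are moved
between the components. As $\hat R$ is convex and continuous on $L_2[0,1]^d$, weak
compactness yields a minimizer. Each component of a minimizer solves \eqref{update} almost
everywhere. After a change on null sets, the minimizer therefore forms a constant run, and
the bound for runs applies to it. \qed

\subsection{Proof of Theorem \ref{thm:clt}}

If $nh^7\to0$, then $(nh)^{1/2}\rho\to0$. The limit law follows from
Theorem~\ref{thm:global} and Lyapunov's theorem for $\xi_j(x)$.

For the bias, note that $\beta_k^0$ is $O(h)$ everywhere and $O(h^2)$ at interior points.
Put
\[
D_j=m_j(x)+\beta_j^0(x)-m_j(X_j),\qquad D_k=m_k(U_k)+\beta_k^0(U_k)-m_k(X_k)\quad(k\ne j).
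\]
Let $D=\sum_kD_k=O(h)$. By (A7),
\begin{equation}\label{taylor}
S_j(x,m_j(x)+\beta_j^0(x);m+\beta^0)
=\int K_j(x,u_j)\,E\{f^w(u)D+\tfrac12\dot f(u)D^2\mid X=u\}\,du+o(h^2).
\end{equation}
The term linear in $D_j$ vanishes, by the definition of $\beta_j^0$. For BF,
$D_k=\beta_k^0(X_k)$ and $\int|\beta_k^0|=O(h^2)$. So the other linear terms are
$O(h^2)$, and at interior $x$ their sum is $-f_j^w(x)\Gamma_j(x)+o(h^2)$.

For SBF, the term linear in $D_k$ is the integral, against $K_j(x,u_j)\,du_j$, of
\[
\iint K_k(v,u)\{m_k(v)+\beta_k^0(v)-m_k(u)\}f_k^w(u)\,\varphi(u)\,du\,dv,
\qquad\varphi(u)=f_{jk}^w(u_j,u)/f_k^w(u).
\]
By the definition of $\beta_k^0$, we may replace $\varphi(u)$ by $\varphi(u)-\varphi(v)$.
The inner integral is then $O(h^2)$ for all $v$. At interior $v$ it equals
$-\kappa_2h_k^2m_k'(v)f_k^w(v)\varphi'(v)+o(h^2)$. So these terms are again $O(h^2)$, and
at interior $x$ their sum is $-f_j^w(x)\Gamma_j(x)+o(h^2)$.

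The quadratic term in \eqref{taylor} is $O(h^2)$. If $x$ and $X_k$ are interior, then
$D_j=m_j'(x)(x-X_j)+O(h^2)$ and $D_k=m_k'(X_k)(U_k-X_k)+O(h^2)$. The leading cross
products have mean zero, and the boundary strips contribute $O(h^3)$. So at interior $x$
the quadratic term equals $-f_j^w(x)\Psi_j(x)+o(h^2)$.

With $\Phi$ as in the proof of Lemma~\ref{lem:pop}, it follows from \eqref{lin} that
$\Phi(\beta^0)-\beta^0=\Gamma+\Psi+z$. Here $z$ is $O(h^2)$ everywhere and $o(h^2)$ at
interior points. Since $\Phi(b)=b$ modulo constants and $\Phi+\Pi$ has Lipschitz constant
$O(h)$ on balls of radius $O(h)$,
\[
(I+\Pi)(b-\beta^0)=\Gamma+\Psi+z+O(h\|b-\beta^0\|)
\]
modulo constants. Hence $\|b-\beta^0\|=O(h^2)$. Moreover,
$(I+\Pi)^{-1}z=z-(I+\Pi)^{-1}\Pi z$ and $|\Pi z|_\infty=o(h^2)$. So
$b=\beta+z+o(h^2)$ modulo constants. Centering completes the proof, since
$\int z_jw_j=o(h^2)$. \qed

\end{document}
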